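\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage[hidelinks,unicode]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fst}{\mathfrak{st}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sg}{\varsigma}
\newcommand{\dd}{\mathsf d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ym}{Y^{\min}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\HH}[1]{\widetilde h_{#1,1}}
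\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\str}{str}

\title[Two-parameter affine super Yangians]{Two-Parameter Affine Super Yangians: Reflections, Coproduct, and PBW Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the two-parameter affine super Yangian of type $\widehat{\fsl}(m|n)$ over $\C[\hbar,\kappa]$ for all $m,n\geq0$ with $m+n\geq3$ and all cyclic parity sequences. Using a presentation by root vectors and commuting derivations, we construct an action of the reflection groupoid and a compatible coassociative coproduct, and we prove a PBW theorem valid at every value of the parameters. For $(m,n)\neq(2,2)$ this algebra coincides with the full current algebra and with its degree-zero-and-one version; this includes $\fsl(2|1)$ and $\fsl(n|n)$ with $n\ge3$. For $\fsl(2|2)$ the three algebras coincide once $\kappa$ is inverted. At $\kappa=0$ they differ, and the flat deformation has no finite presentation.
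\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Drinfeld's current presentation of a Yangian \cite{Drinfeld} has infinitely many generators and relations, and Levendorskii \cite{Lev} showed that finitely many suffice. In affine type $A$ the Yangian depends on a second parameter, and Guay \cite{Guay} obtained its PBW basis from representations of Cherednik algebras. Guay, Nakajima, and Wendlandt \cite{GNW} reduced the presentation of affine Yangians to degrees zero and one and deduced the existence of a completed coproduct. PBW theorems in simply laced affine type are proved in \cite{GRW,YZ}.

For superalgebras, the results known to us cover only part of the family. Ueda \cite{Ueda} constructed the two-parameter Yangian of $\widehat{\fsl}(m|n)$, its minimal presentation, and its coproduct for the distinguished parity sequence with $m,n\geq2$ and $m\neq n$. For general parity sequences such algebras occur as the quiver Yangians of Li and Yamazaki \cite{LY} for the threefolds $xy=z^mw^n$. Bao \cite{Bao} gave minimal presentations and odd-reflection isomorphisms for them, and a coproduct when $m\neq n$ and $mn\neq2$. His minimal presentation excludes $\fsl(2|1)$ and the purely odd diagram of $\fsl(2|2)$, and his isomorphism theorem excludes $\fsl(2|2)$. Reflections for quantum toroidal superalgebras are due to Bezerra and Mukhin \cite{BM}.

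Our starting point is the paper of Volkov and Stukopin \cite{VS}. For the one-parameter algebra with $m,n\geq2$ and $m\neq n$, they prove that the full and minimal presentations agree, construct an action of a reflection groupoid, and transport Ueda's coproduct to every parity sequence. Under the same hypotheses they prove a PBW theorem in \cite{VSPBW}.

We treat both parameters and every pair $(m,n)$ with $m+n\geq3$. Besides the full and minimal algebras $Y^D$ and $\Ym$, we use a third algebra $Y$. It is generated by the affine Lie superalgebra under $m+n$ commuting derivations, subject to the single family of quadratic relations \eqref{eq:main}. The results are as follows.

Theorem~\ref{thm:reflections} constructs an action of the extended affine Weyl groupoid on the algebras $Y$. Theorems~\ref{thm:coproduct} and \ref{thm:comparison} give a coassociative coproduct which commutes with this action. One completion serves all vertices. The construction includes $m=n$, where $\fsl(n|n)$ has no nondegenerate invariant form.

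Theorem~\ref{thm:pbw} gives a triangular decomposition of $Y$ and an explicit PBW basis over $\C[\hbar,\kappa]$. It follows that $Y$ embeds in its degreewise completion, a point left open in \cite{VS} (Corollary~\ref{cor:separation}).

Theorem~\ref{thm:equivalence} proves $\Ym\cong Y^D\cong Y$ for $(m,n)\neq(2,2)$. In particular, the PBW theorem holds for Ueda's algebra at all values of his two parameters. Theorem~\ref{thm:two-two} settles the remaining case. For $\fsl(2|2)$ the same isomorphisms hold after inverting $\kappa$, and both fail over $\C[\hbar]$ at $\kappa=0$. Thus the presentation theorem of \cite{VS} extends to every pair with $m+n\geq3$ except $(2,2)$, and is false for that pair. We do not consider $m+n\leq2$, where the quadratic relations have a different form.

Several ingredients come from earlier work. The coproduct formula is that of \cite{GNW,Ueda}, and the reduction to a finite path by cutting the diagram is taken from \cite{VS}. Steinberg superalgebras are used to identify the classical limit in \cite{VSPBW}. Separation by iterated coproducts appears in \cite{GRW,VSPBW}, and the representations by matrix differential operators are related to those of \cite{Guay,GJU}. The proofs below rely on only three results special to this subject, stated in Section~\ref{subsec:input}.

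\section{Conventions and periodic root data}
Brackets and tensor products follow the super sign rule, and $\{x,y\}=xy+(-1)^{|x||y|}yx$. Derivations of $R$-algebras are even and $R$-linear unless stated otherwise, where
\[
R=\C[\hbar,\kappa],\qquad \deg\hbar=\deg\kappa=1.
\]
Put $\fm=(\hbar,\kappa)$ and $\overline B=B/\fm B$. We use the graded Nakayama lemma for nonnegatively graded modules in two forms. Homogeneous elements which span $\overline B$ span $B$. A graded surjection onto a free module is bijective if it is bijective modulo $\fm$.

Fix $m,n\geq0$ with $N=m+n\geq3$, and put $I=\Z/N\Z$. Congruences are modulo $N$. A \emph{parity sequence} is an $N$-periodic map $p:\Z\to\{0,1\}$ with $m$ zeros in each period. Write $\sg_a=(-1)^{p_a}$. The vertex $i\in I$ is odd if $p_i\neq p_{i+1}$, and even otherwise. Set
\[
b_{ii}=\sg_i+\sg_{i+1},\qquad b_{i,i+1}=b_{i+1,i}=-\sg_{i+1},\qquad \theta_{i,i\pm1}=\pm1,
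\]
and let all other $b_{ij}$ and $\theta_{ij}$ be zero.

Let $Q=\bigoplus_{i\in I}\Z\alpha_i$, with positive cone $Q_+$, and let $\delta=\sum_i\alpha_i$. For $a\leq b$ put $\alpha_{ab}=-\alpha_{ba}=\alpha_a+\dots+\alpha_{b-1}$. If $a\not\equiv b$, we call $\alpha_{ab}$ a \emph{real root}. Its \emph{height} is $|a-b|$, and its \emph{type} is the unordered pair of residues of $a$ and $b$. Let $\dd_j(\lambda)$ be the coefficient of $\alpha_j$ in $\lambda$, and put $\epsilon_j=\dd_j-\dd_{j-1}$. On a real root $\alpha_{ab}$, the function $\epsilon_j$ equals $1$ if $j\equiv a$, equals $-1$ if $j\equiv b$, and vanishes otherwise. An additive function on $Q$ acts on a $Q$-graded algebra as a derivation, called a \emph{weight derivation}.

Let $\mathbb M=\operatorname{End}(\C^{m|n})\otimes\C[z^{\pm1}]$, with basis parities $p_1,\dots,p_N$. Extend the matrix units to all integer indices by $E_{a+kN,b+lN}=z^{l-k}E_{ab}$. Then $E_{ab}$ has weight $\alpha_{ab}$; for a real root $\alpha=\alpha_{ab}$ we also write $E_\alpha$. The Lie superalgebra $\widehat{\mathfrak{gl}}=\mathbb M\oplus\C K$ has central element $K$ and bracket
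\[
[xz^k,yz^l]=[x,y]z^{k+l}+k\delta_{k+l,0}\str(xy)K.
\]
With $\mathsf H_a=\sg_aE_{aa}-\lfloor(a-1)/N\rfloor K$ one has $[E_{ab},\sg_aE_{ba}]=\mathsf H_a-\mathsf H_b$ for all $a,b$. The subalgebra $\g'=\fsl(m|n)[z^{\pm1}]\oplus\C K$ is generated by
\[
e_i=E_{i,i+1},\qquad f_i=\sg_iE_{i+1,i},\qquad h_i=\mathsf H_i-\mathsf H_{i+1}.
\]
The $h_i$ are linearly independent, and the \emph{Chevalley relations} hold:
\[
[h_i,h_j]=0,\quad[e_i,f_j]=\delta_{ij}h_i,\quad[h_i,e_j]=b_{ij}e_j,\quad[h_i,f_j]=-b_{ij}f_j.
\]

The following \emph{Serre polynomials} vanish for $y=e$ and for $y=f$:
\begin{align}
&[y_i,y_j]&&(b_{ij}=0),\tag{S1}\\
&[y_i,[y_i,y_{i\pm1}]]&&(i\text{ even}),\tag{S2}\\
&[y_i,[y_{i-1},[y_i,y_{i+1}]]]&&(i\text{ odd},\ N\geq4),\tag{S3}\\
&(\ad y_i\ad y_j)^2y_k-(\ad y_j\ad y_i)^2y_k&&(I=\{i,j,k\},\ i,j\text{ odd}).\tag{S4}
\end{align}
The case $i=j$ is allowed in (S1). The quintic polynomial (S4) is due to Yamane \cite{Yamane99}.

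Finally, let $W$ be the group of bijections $w$ of $\Z$ with $w(a+N)=w(a)+N$. It is generated by the rotation $a\mapsto a+1$ and the periodic transpositions $\sigma_i$ of $i$ and $i+1$. It acts on parity sequences by $(wp)_{wa}=p_a$, and on $Q$ by $w\alpha_{ab}=\alpha_{wa,wb}$, fixing $\delta$. The assignments $E_{ab}\mapsto E_{wa,wb}$ for $a\neq b$, $\mathsf H_a\mapsto\mathsf H_{wa}$, and $K\mapsto K$ identify the algebras $\g'$ attached to $p$ and $wp$.

\section{The three presentations}

\subsection{Current presentations}
Let $F$ be a noncommutative polynomial of degree $k_j$ in each $y_j$. Choose a list of $k_j$ nonnegative integers for each $j$. In every monomial replace the occurrences of $y_j$ by $x_{j,r}$, with $r$ running through this list in all $k_j!$ orders, and take the sum. We call the result a \emph{polarization} of $F$.

\begin{definition}\label{def:full}
The $R$-superalgebra $Y^D(p)$ has even generators $h_{i,r}$ and generators $x^\pm_{i,r}$ of the parity of $i$, where $i\in I$ and $r\geq0$. The relations are
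\begin{align}
[h_{i,r},h_{j,s}]&=0,\label{eq:hh}\\
[x^+_{i,r},x^-_{j,s}]&=\delta_{ij}h_{i,r+s},\label{eq:pm}\\
[h_{i,0},x^\pm_{j,s}]&=\pm b_{ij}x^\pm_{j,s},\label{eq:h0}\\
[h_{i,r+1},x^\pm_{j,s}]-[h_{i,r},x^\pm_{j,s+1}]
&=\pm\tfrac\hbar2b_{ij}\{h_{i,r},x^\pm_{j,s}\}-\kappa\theta_{ij}[h_{i,r},x^\pm_{j,s}],\label{eq:hx}\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]
&=\pm\tfrac\hbar2b_{ij}\{x^\pm_{i,r},x^\pm_{j,s}\}-\kappa\theta_{ij}[x^\pm_{i,r},x^\pm_{j,s}],\label{eq:xx}
\end{align}
and the vanishing of all polarizations of (S1)--(S4) in $x^+$ and in $x^-$.
\end{definition}

\begin{definition}\label{def:min}
The algebra $\Ym(p)$ has generators $h_{i,r},x^\pm_{i,r}$ with $r\leq1$. We impose \eqref{eq:hh} and \eqref{eq:h0} for $r,s\leq1$, \eqref{eq:pm} for $r+s\leq1$, \eqref{eq:hx} and \eqref{eq:xx} for $r=s=0$, and the vanishing of (S1)--(S4) on the $x^+_{i,0}$ and on the $x^-_{i,0}$.
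\end{definition}

Both algebras are graded by $Q$ and by degree, where the generators have degree $r$. In $Y^D$ the element $\HH i=h_{i,1}-\frac\hbar2h_{i,0}^2$ satisfies
\begin{equation}
[\HH i,x^\pm_{j,s}]=\pm b_{ij}(x^\pm_{j,s+1}-\kappa\theta_{ij}x^\pm_{j,s}),\label{eq:shift}
\end{equation}
by \eqref{eq:h0} and \eqref{eq:hx}. Hence the natural map $\Ym\to Y^D$ is surjective.

Up to normalization, $Y^D$ is the reduced quiver Yangian of \cite{Bao}. The setting of \cite{VS} is $\kappa=0$. After a translation of the spectral parameter at each vertex, that of \cite{Ueda} is $\hbar=\varepsilon_1+\varepsilon_2$ and $N\kappa=(n-m)(\varepsilon_1-\varepsilon_2)/2$. Those two papers impose only some polarizations of (S3). Their algebras lie between $\Ym$ and $Y^D$, so Theorem~\ref{thm:equivalence} applies to them as well.

\subsection{The presentation by derivations}
For pairwise incongruent integers $a,b,c$, put
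\[
\chi_{bac}=\tfrac12\bigl(\sgn(a-b)+\sgn(c-a)\bigr),\qquad
S_{bac}=\tfrac\hbar2\sg_a\{E_{ba},E_{ac}\}+\kappa E_{bc}.
\]
Thus $\chi_{bac}=\sgn(c-b)$ if $a$ lies between $b$ and $c$, and $\chi_{bac}=0$ otherwise.

\begin{definition}\label{def:Y}
A \emph{shift system} of parity $p$ in an $R$-superalgebra $B$ is a Lie homomorphism $\g'\to B$ together with commuting derivations $\partial_j$, $j\in I$, such that
\begin{gather}
\sum_j\partial_j=0,\qquad\partial_jh_i=0,\label{eq:sumzero}\\
\partial_jE_{bc}=\sum_{a\equiv j}\chi_{bac}S_{bac}\qquad(j,b,c\text{ pairwise incongruent}).\label{eq:main}
\end{gather}
Let $Y=Y(p)$ be the universal $R$-superalgebra with a shift system.
\end{definition}

Concretely, $Y$ is the tensor algebra over $R$ of $R[\partial_j:j\in I]\otimes\g'$, divided by the smallest ideal that is stable under the $\partial_j$ and enforces these conditions. It is graded by $Q$ and by degree, and $\partial_j$ has weight zero and degree one.

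We also need a weaker notion. A \emph{local system} consists of elements $e_i,f_i,h_i$ satisfying the Chevalley relations, (S1), and (S2), and of commuting derivations satisfying \eqref{eq:sumzero} and the cases $|b-c|\leq2$ of \eqref{eq:main}. Here $E_{a\mp1,a\pm1}$ means $[E_{a\mp1,a},E_{a,a\pm1}]$. The \emph{currents} of a local system are
\[
x^+_{i,r}=\partial_i^re_i,\qquad x^-_{i,r}=(-\partial_i)^rf_i,\qquad h_{i,r}=[x^+_{i,r},f_i].
\]
In height one, \eqref{eq:main} says that $\partial_j$ kills $e_i$ and $f_i$ for $j\neq i,i+1$. By \eqref{eq:sumzero},
\begin{equation}
\partial_jx^\pm_{i,r}=\pm\epsilon_j(\alpha_i)x^\pm_{i,r+1}.\label{eq:partial}
\end{equation}
Given \eqref{eq:partial}, the height-two cases of \eqref{eq:main} are exactly the relations \eqref{eq:xx} for adjacent vertices and $r=s=0$. By \eqref{eq:partial}, the currents $x^\pm_{i,r}$ generate $Y$.

\subsection{Classical and finite-type input}\label{subsec:input}
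For real roots with $\alpha+\beta\notin\Z\delta$, write $[E_\alpha,E_\beta]=n_{\alpha\beta}E_{\alpha+\beta}$, where the right side is zero unless $\alpha+\beta$ is a real root. For a commutative algebra $A$, the Steinberg superalgebra $\fst(A)$ has generators $\xi_{ab}(f)$, linear in $f\in A$, for $1\leq a\neq b\leq N$. Its relations are $[\xi_{ab}(f),\xi_{bc}(g)]=\xi_{ac}(fg)$ for $a\neq c$, and $[\xi_{ab}(f),\xi_{cd}(g)]=0$ for $b\neq c$, $a\neq d$. We use the following published results.

\begin{enumerate}[(F1)]
\item For every finite parity sequence, the special linear superalgebra is presented by the Chevalley relations, (S1), (S2), and (S3) at the interior odd vertices \cite{Yamane94,Zhang}.
\item For $m+n\geq3$, the algebra $\fst(A)$ is a central extension of $\fsl(m|n)\otimes A$ with kernel $HC_1(A)=\Omega^1_A/dA$ \cite{KL,CS}. In particular, $\fst(\C[u])=\fsl(m|n)[u]$ and $\fst(\C[z^{\pm1}])=\g'$.
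\item The finite super Yangian with two adjacent vertices of arbitrary parities, given by \eqref{eq:hh}--\eqref{eq:xx} with $\kappa=0$ and the polarizations of (S1) and (S2), is a free $\C[\hbar]$-module \cite[Section~2]{Tsymbaliuk}.
\end{enumerate}

Put $\ft=\fst(\C[z^{\pm1},u])$. It has generators $E_\alpha u^r$, for real roots $\alpha$ and $r\geq0$, and relations
\begin{equation}
[E_\alpha u^r,E_\beta u^s]=n_{\alpha\beta}E_{\alpha+\beta}u^{r+s}\qquad(\alpha+\beta\notin\Z\delta).\label{eq:steinberg}
\end{equation}

\section{The classical limit and the current relations}

\subsection{Propagation of the Steinberg relations}\label{subsec:good}
Let $\Phi$ be the set of all real roots, of the positive ones, of the negative ones, or of the six roots $\alpha_{ab}$ with $a,b\in\{i,i+1,i+2\}$. Let $B$ be a complex superalgebra with a Lie homomorphism from the subalgebra of $\g'$ generated by the $E_\alpha$, $\alpha\in\Phi$. Let $\partial_t$ be commuting derivations of $B$, linear in $t$, where $t$ ranges over a vector space $\mathfrak a$ paired with $Q/\Z\delta$. Assume that
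\begin{equation}
\text{two roots in $\Phi$ of different types are linearly independent on $\mathfrak a$.}\label{eq:independent}
\end{equation}
This always holds if $\mathfrak a$ is the span of the $\epsilon_j$; we then take $\partial_{\epsilon_j}=\partial_j$.

Call $\alpha\in\Phi$ \emph{good} if $\partial_tE_\alpha=0$ whenever $\alpha(t)=0$. For a good root put $X^r_\alpha=\partial_t^rE_\alpha$, where $\alpha(t)=1$. This does not depend on $t$, and $\partial_tX^r_\alpha=\alpha(t)X_\alpha^{r+1}$ for every $t$.

\begin{lemma}\label{lem:good}
\begin{enumerate}[(a)]
\item Let $\alpha,\beta$ be good roots of different types, and suppose that $\alpha+\beta$ is good if it is a root. Then $[X^r_\alpha,X^s_\beta]=n_{\alpha\beta}X^{r+s}_{\alpha+\beta}$.
\item If all roots in $\Phi$ are good, this identity holds whenever $\alpha+\beta\notin\Z\delta$. The only possible exception is $\alpha=\beta=\pm\alpha_i$ when $\Phi$ consists of roots of one sign.
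\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:independent}, choose $t,t'$ dual to $\alpha,\beta$. Applying $\partial_t^r\partial_{t'}^s$ to the identity for $r=s=0$ proves (a). In (b) it remains to treat $\alpha-\beta\in\Z\delta$. Outside the exceptional case one of the two roots, say $\beta$, is a sum $\beta_1+\beta_2$ of roots in $\Phi$. Their types differ from that of $\alpha$, and neither $\alpha+\beta_1$ nor $\alpha+\beta_2$ is a root. By (a), $X^r_\alpha$ supercommutes with $X^s_\beta=\pm[X^s_{\beta_1},X^0_{\beta_2}]$.
\end{proof}

\begin{proposition}\label{prop:classical}
The assignment $E_\alpha u^r\mapsto X^r_\alpha$ is an isomorphism $U(\ft)\to\overline Y$.
\end{proposition}

\begin{proof}
All real roots are good in $\overline Y$ by \eqref{eq:main}, so Lemma~\ref{lem:good} gives a surjective homomorphism. Conversely, $\partial_j(E_\alpha u^r)=\epsilon_j(\alpha)E_\alpha u^{r+1}$ is compatible with \eqref{eq:steinberg}. Together with the map $\g'=\fst(\C[z^{\pm1}])\to\ft$, this is a shift system in $U(\ft)$ with $\fm$ acting by zero. It defines the inverse.
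\end{proof}

\subsection{Reconstruction in rank two}
Fix $i$. Define $Y^D_{(i)}$ and $\Ym_{(i)}$ by keeping only the generators and relations of Definitions~\ref{def:full} and \ref{def:min} at the vertices $i,i+1$. Let $Y_{(i)}$ be the universal algebra with the part of a local system at these two vertices, with three derivations $\partial_i,\partial_{i+1},\partial_{i+2}$ of sum zero.

\begin{lemma}\label{lem:rank-two}
There are isomorphisms $\Ym_{(i)}\to Y^D_{(i)}\leftarrow Y_{(i)}$ matching the equally named elements.
\end{lemma}

\begin{proof}
Formula \eqref{eq:partial}, with $\partial_jh_{k,r}=0$, sends each relation of $Y^D_{(i)}$ to a linear combination of relations. It therefore defines derivations, and both maps exist and are surjective. Replacing $y_{i,r}$ by $\sum_l\binom rl\kappa^{r-l}y_{i,l}$ for $y=x^\pm,h$ removes $\kappa$ from the relations. Hence $Y^D_{(i)}$ is $R$-free by (F3).

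Let $\mathfrak s$ be the special linear superalgebra with parities $p_i,p_{i+1},p_{i+2}$. It maps to all three algebras by (F1). In $\overline{Y_{(i)}}$ its six roots are good by definition. In $\overline{\Ym_{(i)}}$ take $\mathfrak a=\C h_i\oplus\C h_{i+1}$ and $\partial_{h_j}=\ad h_{j,1}$. Condition \eqref{eq:independent} holds because $b_{ii}b_{i+1,i+1}-1$ is odd. The roots of height one are good by \eqref{eq:hx}, and those of height two by \eqref{eq:xx}.

By Lemma~\ref{lem:good} and (F2), both reductions are quotients of $U(\mathfrak s[u])$. Composing with the maps to $\overline{Y^D_{(i)}}$ and with the evident map $\overline{Y^D_{(i)}}\to U(\mathfrak s[u])$ gives the identity. Both maps are thus bijective modulo $\fm$, and Nakayama's lemma applies.
\end{proof}

\begin{proposition}\label{prop:currents}
The currents of any local system, in particular those of $Y$, satisfy \eqref{eq:hh}--\eqref{eq:xx} and the polarizations of \textup{(S1)} and \textup{(S2)}.
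\end{proposition}

\begin{proof}
By \eqref{eq:partial}, the subalgebra generated by the currents at $i,i+1$ is stable under $\partial_i,\partial_{i+1},\partial_{i+2}$ and killed by the other derivations. It is a quotient of $Y_{(i)}$, so Lemma~\ref{lem:rank-two} gives the relations for equal or adjacent vertices. If $i,j$ are distinct and nonadjacent, apply $\partial_i^r\partial_j^s$ to the vanishing brackets of $e_i,f_i$ with $e_j,f_j$. This shows that the currents at $i$ supercommute with those at $j$.
\end{proof}

\section{Quantum reflections and the reflection groupoid}

\subsection{Reflection of a shift system}
Consider a shift system in a $Q$-graded algebra, with derivations of weight zero. For $a\not\equiv b$ put
\[
q_{ab}=\tfrac12(\sg_bE_{ab}E_{ba}+\sg_aE_{ba}E_{ab}),\qquad
\Gamma_{ab}=\hbar\ad q_{ab}+\kappa(\epsilon_a+\epsilon_b).
\]
Both are symmetric in $a,b$ and invariant under simultaneous translation by $N$. For pairwise incongruent $a,b,c$, the Leibniz rule gives
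\[
[q_{ab},E_{bc}]=\tfrac12\sg_a\{E_{ba},E_{ac}\}=[E_{bc},q_{ac}].
\]
Consequently
\begin{equation}
\Gamma_{ab}E_{bc}=S_{bac},\qquad\Gamma_{ac}E_{bc}=-S_{bac},\qquad
\Gamma_{ad}E_{bc}=0\quad(d\not\equiv a,b,c).\label{eq:Gamma}
\end{equation}
For $w\in W$ set
\[
\nu_w(a,b)=\tfrac12\bigl(\sgn(b-a)-\sgn(wb-wa)\bigr).
\]
This vanishes if $a\equiv b$, and for fixed $b$ it vanishes for almost all $a$.

\begin{lemma}\label{lem:reflect}
Let $\sigma=\sigma_i$. Then
\begin{equation}
E'_{ab}=E_{\sigma a,\sigma b},\qquad
\partial'_j=\partial_{\sigma j}-\epsilon_j(\alpha_i)\Gamma_{i,i+1}\label{eq:reflected}
\end{equation}
is a shift system of parity $\sigma p$.
\end{lemma}

\begin{proof}
The conditions \eqref{eq:sumzero} are clear. For $j\neq i,i+1$ the derivation $\partial'_j=\partial_j$ kills $q_{i,i+1}$, so it commutes with every $\partial'_k$. Since $\sum_k\partial'_k=0$, the remaining two derivations commute as well.

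Write $\nu=\nu_\sigma$ and $S'_{bac}=S_{\sigma b,\sigma a,\sigma c}$. The correction term in \eqref{eq:reflected} equals $\sum_{d\in\Z}\nu(d,j)\Gamma_{\sigma j,\sigma d}$. By \eqref{eq:main} and \eqref{eq:Gamma},
\[
\partial'_jE'_{bc}=\sum_{a\equiv j}\bigl(\chi_{\sigma b,\sigma a,\sigma c}+\nu(b,a)-\nu(c,a)\bigr)S'_{bac}.
\]
The coefficient is $\chi_{bac}$ by the definitions of $\chi$ and $\nu$.
\end{proof}

\subsection{The groupoid action}
\begin{theorem}\label{thm:reflections}
For every $w\in W$ there is a unique $R$-superalgebra homomorphism $T_w:Y(p)\to Y(wp)$ such that
\begin{equation}
T_w(E_\alpha)=E_{w\alpha},\qquad
T_w\partial_j=\Bigl(\partial_{wj}+\sum_{d\in\Z}\nu_w(d,j)\Gamma_{wj,wd}\Bigr)T_w\label{eq:Tw}
\end{equation}
for all real roots $\alpha$ and all $j\in\Z$. It is a degree-preserving isomorphism which sends weight $\lambda$ to weight $w\lambda$. Moreover $T_1=\mathrm{Id}$ and $T_vT_w=T_{vw}$.
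\end{theorem}

\begin{proof}
The $E_\alpha$ and their derivatives generate $Y$. This gives uniqueness and the assertions on degrees and weights. For the rotation and its inverse, $T_w$ is a relabelling. For $\sigma_i$ it is obtained by applying Lemma~\ref{lem:reflect} in $Y(\sigma_ip)$.

Suppose that $T_v$ and $T_w$ exist. We have
\[
T_v\Gamma_{ab}=\Gamma_{va,vb}T_v,\qquad\nu_{vw}(a,b)=\nu_w(a,b)+\nu_v(wa,wb).
\]
Hence $T_vT_w$ satisfies \eqref{eq:Tw} for $vw$. This proves existence for all $w$ and the composition law, which implies invertibility.
\end{proof}

For example, $T=T_{\sigma_i}$ satisfies
\[
T(x^+_{i-1,r})=[x^+_{i-1,r},x^+_{i,0}],\qquad T(x^+_{i+1,r})=[x^+_{i,0},x^+_{i+1,r}].
\]
At an odd vertex, with $\sg_i$ taken in the source,
\[
T(x^\pm_{i,0})=\mp\sg_ix^\mp_{i,0},\qquad
T(x^\pm_{i,1})=\mp\sg_i(x^\mp_{i,1}-\hbar h_{i,0}x^\mp_{i,0}).
\]
These are the formulas of \cite{VS}, with no correction in $\kappa$. The sign automorphisms $D_a=(-1)^{\epsilon_a}$ satisfy $T_wD_a=D_{wa}T_w$. Thus the $T_{\sigma_i}$ and the $D_a$ define an action of the extended reflection groupoid of \cite{VS} for all $m+n\geq3$.

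\section{Completed coproducts and reflection comparison}

\subsection{The completion and the root tensors}
For $Q$-graded $R$-superalgebras, let $B\hot B'$ consist of the elements of $\prod_{\lambda,\mu}B_\lambda\otimes_RB'_\mu$ supported on finitely many rays
\[
\{(\lambda-k\delta,\mu+k\delta):k\geq0\}.
\]
Each component of a product is a finite sum. Thus $B\hot B'$ is an algebra, graded by total weight and containing $B\otimes B'$. Since $W$ fixes $\delta$, every $T_w\otimes T_w$ extends to this completion. For an element or a derivation $x$, write $\square x=x\otimes1+1\otimes x$.

Put $\Omega_{ab}=\sg_aE_{ba}\otimes E_{ab}$. For $a<b$ put $\omega_{ba}=-\omega_{ab}=\Omega_{ab}$. For distinct residues $j,k$, and any integer representative of $j$, define
\[
C_{jk}=\sum_{d\equiv k}\omega_{jd},\qquad C_j=\sum_{k\neq j}C_{jk}.
\]
These sums involve only real root vectors and belong to $Y\hot Y$. We will show that the derivations
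\[
\nabla_j=\square\partial_j+\hbar\ad C_j
\]
and the Lie homomorphism $\square:\g'\to Y\hot Y$ form a shift system.

\begin{lemma}\label{lem:C-action}
The elements $\square E_{bc}$ and the derivations $\nabla_j$ satisfy \eqref{eq:sumzero} and \eqref{eq:main}.
\end{lemma}

\begin{proof}
The $C_j$ have total weight zero and sum zero, which gives \eqref{eq:sumzero}. For $a\equiv j$ set
\[
U_a=\sg_aE_{ba}\otimes E_{ac},\qquad U'_a=\sg_a(-1)^{|E_{ba}||E_{ac}|}E_{ac}\otimes E_{ba}.
\]
The only summands of $C_j$ which fail to commute with $\square E_{bc}$ are the $\omega_{ab}$ and $\omega_{ac}$ with $a\equiv j$, and
\begin{equation}
\begin{aligned}
[\Omega_{ab},\square E_{bc}]&=U_a,&[\Omega_{ac},\square E_{bc}]&=-U_a,\\
[\Omega_{ba},\square E_{bc}]&=U'_a,&[\Omega_{ca},\square E_{bc}]&=-U'_a.
\end{aligned}\label{eq:four}
\end{equation}
Hence $[\omega_{ab}+\omega_{ac},\square E_{bc}]=\chi_{bac}(U_a+U'_a)$. On the other hand, substituting $\square E$ for $E$ in $S_{bac}$ gives $\square S_{bac}+\hbar(U_a+U'_a)$. Summation over $a$ proves \eqref{eq:main}.
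\end{proof}

\begin{lemma}\label{lem:flat}
The derivations $\nabla_j$ commute.
\end{lemma}

\begin{proof}
Abbreviate $\square\partial_j$ to $\partial_j$. We have $C_{jk}=-C_{kj}$, and $[C_{ik},C_{jl}]=0$ for four distinct residues. Using $\sum_k\partial_k=0$, we obtain for $i\neq j$
\[
\partial_iC_j-\partial_jC_i+\hbar[C_i,C_j]
=\sum_{k\neq i,j}\ \sum_{\operatorname{cyc}(i,j,k)}\bigl(\partial_iC_{jk}+\hbar[C_{ij},C_{jk}]\bigr).
\]
Expand the inner sum by \eqref{eq:main}. It becomes a sum over triples of integers with residues $i,j,k$, taken modulo simultaneous translation by $N$. The contribution of a triple is alternating in its entries, so we may order them as $a<b<c$. Only the middle index contributes a derivative. The tensor $\Omega_{ac}$ commutes with $\Omega_{ab}$ and $\Omega_{bc}$. The contribution is therefore
\begin{equation}
\sg_a(E_{ca}\otimes S_{abc}-S_{cba}\otimes E_{ac})+\hbar[\Omega_{ab},\Omega_{bc}].\label{eq:triple}
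\end{equation}
Put $G=\{E_{ab},E_{bc}\}$ and $G'=\{E_{cb},E_{ba}\}$. In the first term of \eqref{eq:triple} the multiples of $\kappa$ cancel, leaving $\frac\hbar2\sg_a\sg_b(E_{ca}\otimes G-G'\otimes E_{ac})$. Writing each product as half the sum of a bracket and an anticommutator gives
\begin{align*}
[\Omega_{ab},\Omega_{bc}]
&=\tfrac14\sg_a\sg_b\bigl((G'-E_{ca})\otimes(G+E_{ac})-(G'+E_{ca})\otimes(G-E_{ac})\bigr)\\
&=\tfrac12\sg_a\sg_b(G'\otimes E_{ac}-E_{ca}\otimes G).
\end{align*}
Thus \eqref{eq:triple} vanishes.
\end{proof}

\subsection{The coproduct theorem}
\begin{theorem}\label{thm:coproduct}
For all $m+n\geq3$ and every parity sequence there is a unique $R$-superalgebra homomorphism $\Delta:Y\to Y\hot Y$ with $\Delta(x)=\square x$ for $x\in\g'$ and
\begin{equation}
\Delta(\HH i)=\square\HH i-\hbar\sum_{\alpha_{ab}>0}\alpha_{ab}(h_i)\,\sg_aE_{ba}\otimes E_{ab},\label{eq:coproduct}
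\end{equation}
the sum being over the positive real roots. It satisfies $\Delta\partial_j=\nabla_j\Delta$. Its two iterates have the same components in every $Y_\lambda\otimes Y_\mu\otimes Y_\nu$, and the homomorphism $Y\to R$ killing all currents is a counit.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:C-action} and \ref{lem:flat} give a homomorphism $\Delta$ which equals $\square$ on $\g'$ and satisfies $\Delta\partial_j=\nabla_j\Delta$. In particular,
\[
\Delta(h_{i,1})=\square h_{i,1}+\hbar[[C_i,\square e_i],\square f_i].
\]
The double bracket has components in $\g'\otimes\g'$, so we may compute it in $\widehat{\mathfrak{gl}}$. Let $\Omega$ be the sum of the $\Omega_{ab}$ over all pairs $a<b$ modulo translation, congruent pairs included. Then $C_i=[E_{ii}\otimes1,\Omega]$. In the brackets of $\Omega$ with $\square e_i$ and $\square f_i$, the terms cancel in pairs as in \eqref{eq:four}, except for one coming from $\Omega_{i,i+1}=f_i\otimes e_i$:
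\[
[\Omega,\square e_i]=-h_i\otimes e_i,\qquad[\Omega,\square f_i]=f_i\otimes h_i.
\]
The Jacobi identity now gives $[C_i,\square e_i]=[e_i\otimes1,\Omega]$ and
\[
[[C_i,\square e_i],\square f_i]=h_i\otimes h_i+[h_i\otimes1,\Omega].
\]
Subtracting $\frac\hbar2(\square h_i)^2$ from $\Delta(h_{i,1})$ yields \eqref{eq:coproduct}.

By Proposition~\ref{prop:currents} and \eqref{eq:shift}, the algebra $Y$ is generated by $\g'$ and the $\HH i$. This proves uniqueness. In either iterated completion, the components of a product are finite sums of products of components. It therefore suffices to check coassociativity on these generators. The root sum $\Sigma$ in \eqref{eq:coproduct} has primitive tensor factors, so both iterates send $\HH i$ to its primitive part minus $\hbar(\Sigma_{12}+\Sigma_{13}+\Sigma_{23})$. The counit comes from the zero shift system in $R$, and its identities hold on the same generators.
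\end{proof}

\begin{theorem}\label{thm:comparison}
For every $w\in W$ one has $\Delta T_w=(T_w\hot T_w)\Delta$.
\end{theorem}

\begin{proof}
This is clear for the rotation. Let $\sigma=\sigma_i$ and $T=T_\sigma$, and put $\Xi=\Omega_{i,i+1}+\Omega_{i+1,i}$ in the target. The transposition reverses the order of one pair modulo translation, whence
\[
C_{\sigma j}=(T\hot T)C_j+\epsilon_j(\alpha_i)\Xi.
\]
Also $\Delta(q_{i,i+1})=\square q_{i,i+1}+\Xi$. With $\partial'_j$ as in \eqref{eq:reflected}, these identities give
\[
\Delta\partial'_j=\bigl(\square\partial'_j+\hbar\ad((T\hot T)C_j)\bigr)\Delta.
\]
Since $T\partial_j=\partial'_jT$, both $\Delta T$ and $(T\hot T)\Delta$ intertwine $\partial_j$ with the derivation in parentheses. They agree on $\g'$, hence on $Y$.
\end{proof}

\section{The PBW theorem}
Let $Y^\pm\subset Y$ be the subalgebra generated by the $x^\pm_{i,r}$. For $a\not\equiv b$ and $r\geq0$ put $X^r_{ab}=\partial_a^rE_{ab}$, and define
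\[
H^r_{i,k}=\sg_i[e_i,X^r_{i+1,i+kN}]\quad(k\geq0),\qquad
H^r_{i,k}=[X^r_{i,i+1+kN},f_i]\quad(k<0).
\]
These are Lie polynomials in the currents, and $H^r_{i,0}=h_{i,r}$. Set
\begin{gather*}
\cB^\pm=\{X^r_{ab}:\pm(b-a)>0\}\cup\{H^r_{i,k}:\pm k>0,\ (i,r)\neq(0,0)\},\\
\cB^0=\{h_{i,r}:i\in I,\ r\geq0\}.
\end{gather*}
Here $X^r_{ab}$ is listed once for each real root. Order the union $\cB$ totally, with $\cB^-<\cB^0<\cB^+$. In an \emph{ordered monomial}, odd elements have exponent at most one.

\subsection{Spanning}
\begin{lemma}\label{lem:span}
The ordered monomials in $\cB^\pm$ span $Y^\pm$ over $R$.
\end{lemma}

\begin{proof}
By Nakayama's lemma we may work in $Y^+/\fm Y^+$. The derivations act on this algebra, and all positive real roots are good in it by \eqref{eq:main}. The exceptional case of Lemma~\ref{lem:good}(b) holds too. Indeed, $[x^+_{i,r},x^+_{i,s}]=0$ by Proposition~\ref{prop:currents} if $i$ is odd. If $i$ is even, this bracket is skew and, by \eqref{eq:xx}, depends only on $r+s$.

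Fix $k\geq1$ and $d\geq0$. For $a<b<a+kN$ with $a\not\equiv b$, and $0\leq r\leq d$, put
\[
\phi_{ab}(r)=\sg_a[X^r_{ab},X^{d-r}_{b,a+kN}].
\]
Skew symmetry, and the Jacobi identity for $X^r_{ab}$, $X^s_{bc}$, $X^{d-r-s}_{c,a+kN}$, give
\begin{equation}
\phi_{b,a+kN}(d-r)=-\phi_{ab}(r),\qquad\phi_{ac}(r+s)=\phi_{ab}(r)+\phi_{bc}(s).\label{eq:phi}
\end{equation}
In the second identity $a<b<c<a+kN$, the integers $a,b,c$ are pairwise incongruent, and $r+s\leq d$. Note that between two incongruent integers at distance at least two there is an integer with a third residue. Also, one of $b-a$ and $a+kN-b$ is at least two.

By induction on $b-a$, we have $\phi_{ab}(0)=\sum_{a\leq i<b}H^d_{i,k}$. Thus $\phi_{ab}(0)$ and $\phi_{ab}(d)=-\phi_{b,a+kN}(0)$ lie in the span of the $H^d_{i,k}$. Moreover $\phi_{ab}$ is an affine function of $r$. To see this we may assume $a+kN-b\geq2$, and then
\[
\phi_{ab}(r+1)-\phi_{ab}(r)=\phi_{bc}(1)-\phi_{bc}(0)
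\]
for a suitable $c$. Hence every $\phi_{ab}(r)$ lies in that span. For $d=0$, the first identity in \eqref{eq:phi} gives $k\sum_{i\in I}H^0_{i,k}=0$. Consequently the span $\mathfrak n$ of $\cB^+$ contains all $\phi_{ab}(r)$.

We claim that $\mathfrak n$ is stable under $\ad x^+_{i,s}$. The bracket with $X^r_{ab}$ is either given by Lemma~\ref{lem:good} or is a multiple of some $\phi$. If $\alpha_i$ and $\alpha_{ab}$ have different types, the Jacobi identity and Lemma~\ref{lem:good}(a) express $[x^+_{i,s},\phi_{ab}(r)]$ through the elements $X$. If the types agree, first use \eqref{eq:phi} to write $\pm\phi_{ab}(r)$ as a sum of two brackets of other types.

Thus $\mathfrak n$ is the Lie superalgebra generated by the $x^+_{i,s}$, and the classical PBW theorem gives the assertion. For $Y^-$, reverse all inequalities and replace $k$ by $-k$; the element $\phi_{i+1,i}(0)$ is then $\pm H^d_{i,-k}$.
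\end{proof}

\subsection{Separation by differential operators}
\begin{lemma}\label{lem:independence}
For each $i_0\in I$, the ordered monomials in $\cB\setminus\{h_{i_0,0}\}$ are linearly independent over $R$.
\end{lemma}

\begin{proof}
Put $\lambda_j=\kappa+\frac\hbar2\sg_j$. Let $\cA$ be the Ore extension of $R\otimes\mathbb M$ by an even element $u$ of weight zero with $\ad u=-\sum_j\lambda_j\dd_j$. Its weight spaces are free $R$-modules. The derivations
\[
\partial_j=\ad(uE_{jj})+\lambda_j\dd_j
\]
commute and satisfy \eqref{eq:sumzero}, with $K$ mapped to zero. In $\cA$ one has $S_{bac}=\lambda_aE_{bc}$. Since $\sum_{a\equiv j}\chi_{bac}=\dd_j(\alpha_{bc})$, relation \eqref{eq:main} holds. We obtain a homomorphism $\rho:Y\to\cA$.

In $\cA^0=\cA/\hbar\cA$ one has $E_{ab}u=(u+(b-a)\kappa)E_{ab}$, and
\begin{align*}
\rho(X^r_{ab})&=(u+\kappa\dd_a(\alpha_{ab}))^rE_{ab},\\
\rho(H^r_{i,k})&=\sg_i(v+\kappa)^rE_{i,i+kN}-\sg_{i+1}v^rE_{i+1,i+1+kN},\qquad v=u+k\kappa.
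\end{align*}
A linear relation among the $\rho(H^r_{i,k})$ with fixed $k$ amounts to polynomials $P_i$ with $P_i(v+\kappa)=P_{i-1}(v)$. These are $N\kappa$-periodic, so they are all equal to one constant. For every $k$ we have omitted one of the $H^0_{i,k}$. Hence the images of $\cB\setminus\{h_{i_0,0}\}$ are linearly independent in $\mathcal C=\cA^0\otimes_{\C[\kappa]}\C(\kappa)$.

Define $\cA_1=\cA$, $\rho_1=\rho$, and recursively
\[
\cA_l=\cA_{l-1}\hot\cA,\qquad\rho_l=(\rho_{l-1}\hot\rho)\Delta:Y\to\cA_l.
\]
Suppose that $\sum c_MM=0$ is a nontrivial relation among the ordered monomials. The algebras $\cA_l$ are torsion free. After dividing the $c_M$ by a power of $\hbar$, we may therefore assume that $\sum c_M\rho_l(M)=0$ for all $l$ and that some $c_M$ is nonzero at $\hbar=0$. Modulo $\hbar$ we have $\nabla_j=\square\partial_j$, so all elements of $\cB$ are primitive. Setting $\hbar=0$ thus gives a nonzero element of the enveloping algebra $U(\mathcal C)$ which vanishes under all the diagonal maps $U(\mathcal C)\to\mathcal C^{\otimes l}$.

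No such element exists. Write $\mathcal C=\C(\kappa)\mathbf1\oplus V$, where $\mathbf 1$ is the unit of $\mathcal C$, and write the element as $\sum F_M(\mathbf1)M$, where $M$ now runs over ordered monomials in a homogeneous basis of $V$. Let $d$ be the greatest length which occurs. The component of its image in $V^{\otimes d}\otimes\mathbf1^{\otimes(l-d)}$ is the sum of $F_M(l)$ times the supersymmetrization of $M$, over the $M$ of length $d$. This is nonzero for large $l$.
\end{proof}

\subsection{The triangular decomposition}
The maps $\rho_l$ kill $K=\sum_ih_{i,0}$, which is why one generator was omitted. We recover it from a triangular decomposition, as in \cite{Hernandez,YZ}.

Let $\cH=R[h_{i,r}]$ be the polynomial algebra. Following \cite{Lev}, introduce new polynomial generators by
\[
h_i(v)=1+\hbar\sum_rh_{i,r}v^{-r-1},\qquad\sum_rL_{i,r}v^{-r-1}=\hbar^{-1}\log h_i(v).
\]
In particular $L_{i,1}=\HH i$. Let $\tau$ raise the second index of a root current. Given \eqref{eq:hh}, the relations \eqref{eq:h0} and \eqref{eq:hx} are equivalent to
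\begin{equation}
[L_{i,r},x^\pm_{j,s}]=\pm\ell_{ij,r}(\tau)x^\pm_{j,s},\qquad
\ell_{ij,r}(\tau)=\int_{-b_{ij}/2}^{b_{ij}/2}(\tau-\kappa\theta_{ij}+\hbar t)^r\,dt.\label{eq:log}
\end{equation}
Indeed, in the absence of $\hbar$-torsion both say that
\[
h_i(v)x^\pm_{j,s}h_i(v)^{-1}=\Bigl(\frac{v-\tau+\kappa\theta_{ij}+\hbar b_{ij}/2}{v-\tau+\kappa\theta_{ij}-\hbar b_{ij}/2}\Bigr)^{\pm1}x^\pm_{j,s}.
\]
The $\cH$-bimodule defined by \eqref{eq:log} is free as a left module on the $x^\pm_{j,s}$, so it satisfies \eqref{eq:h0} and \eqref{eq:hx}. The bimodule defined by those two relations is generated as a left module by the same elements. The two bimodules therefore coincide.

\begin{theorem}\label{thm:pbw}
For all $m+n\geq3$ and every parity sequence, multiplication $Y^-\otimes_R\cH\otimes_RY^+\to Y$ is bijective, and the ordered monomials in $\cB$ form an $R$-basis of $Y$. For every specialization of $(\hbar,\kappa)$ in $\C^2$, the associated graded algebra for the filtration by current degree is $U(\ft)$.
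\end{theorem}

\begin{proof}
Let $\widetilde Y$ be defined by \eqref{eq:hh}--\eqref{eq:hx} alone, and let $F^\pm$ be the free algebra on the $x^\pm_{i,r}$. Use \eqref{eq:hh}, \eqref{eq:pm}, and \eqref{eq:log} to move letters into the order $x^-,L,x^+$. This terminates, as one sees by comparing the number of root letters, then the length, then the number of inversions. The overlaps with at least two letters $L$ resolve because the operators $\ell_{ij,r}(\tau)$ commute. The overlap $x^+Lx^-$ resolves because the right side of \eqref{eq:pm} depends only on $r+s$. By the diamond lemma \cite{Bergman}, $\widetilde Y=F^-\otimes\cH\otimes F^+$.

Proposition~\ref{prop:currents} gives a surjection $\widetilde Y\to Y$. Let $J^\pm$ be the kernel of $F^\pm\to Y^\pm$. It is stable under $\ad L_{i,r}$ and under the derivations \eqref{eq:partial}. For $y\in F^+$, relations \eqref{eq:pm}--\eqref{eq:hx} give a finite expression
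\[
[x^-_{k,r},y]=y_{-1}+\sum_{s\geq0}h_{k,s}y_s,\qquad y_s\in F^+.
\]
If $y\in J^+$, this vanishes in $Y$. Only the Cartan currents at $k$ occur. Lemma~\ref{lem:span} and Lemma~\ref{lem:independence}, with $i_0\neq k$, therefore show that every $y_s$ lies in $J^+$. Hence $F^-\cH J^+$ is a two-sided ideal, and by symmetry so is $J^-\cH F^+$. The quotient of $\widetilde Y$ by their sum is an algebra $Y'=Y^-\otimes\cH\otimes Y^+$ which maps onto $Y$.

The derivations \eqref{eq:partial}, with $\partial_jh_{i,r}=0$, act on $Y'$. As the $h_i$ are linearly independent, $\g'$ is defined by the Chevalley relations together with relations among the $e_i$ alone and among the $f_i$ alone. These lie in $J^\pm$, so $\g'$ maps to $Y'$. Each relation \eqref{eq:main} is an identity in $Y^+$ or in $Y^-$, so it holds in $Y'$. Thus $Y'$ has a shift system, and the resulting map $Y\to Y'$ is inverse to multiplication.

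The two lemmas show that the ordered monomials in $\cB^\pm$ form a basis of $Y^\pm$, which gives the basis of $Y$. Since this basis is homogeneous, the last assertion follows from Proposition~\ref{prop:classical}.
\end{proof}

\begin{corollary}\label{cor:separation}
Grade $A=Y^{\otimes l}$ by the loop degree $\dd_0$. Then
\[
\bigcap_{L}\ \sum_{r>L}A(q-r)A(r)=0\qquad(q\in\Z).
\]
Thus $Y$ and its tensor powers embed in the degreewise completions used in \cite{VS}.
\end{corollary}

\begin{proof}
Write $A=A^-\otimes A^0\otimes A^+$ by Theorem~\ref{thm:pbw}. The left ideal $\sum_{r>L}A^-A^0A^+(r)$ contains $A(r)$ for all $r>L$, and these ideals have zero intersection.
\end{proof}

The next argument adapts a device of Grojnowski and Nakajima \cite[Section~10.4]{Nakajima}.

\begin{corollary}\label{cor:polarization}
If a multihomogeneous polynomial in the $e_i$, or in the $f_i$, vanishes in $Y$, then so do all its polarizations. In particular, the currents define a surjection $Y^D\to Y$.
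\end{corollary}

\begin{proof}
Since $Y$ is free, we may extend scalars to the fraction field $\mathbb F$ of $R$. Consider the endomorphism of $\mathbb F[\tau]^I$ which sends $\tau^r$ in position $i$ to $(\ell_{ij,r})_j$. By \eqref{eq:log}, it is a matrix of power series in $D=d/d\tau$ with coefficients in $R$. At $\hbar=0$ this matrix is $(b_{ij}e^{-\kappa\theta_{ij}D})$, and the coefficient of $e^{N\kappa D}$ in its determinant is $\pm1$. A nonzero power series in $D$ acts surjectively on $\mathbb F[\tau]$. Using the adjugate matrix, we see that the endomorphism is surjective.

Thus, for all $j$ and $k$, some inner derivation acts by $\pm\tau^k$ on the currents $x^\pm_{j,s}$ and kills the other root currents. On a polarization it acts as the $k$th power sum in the shifts of the letters at $j$. Power sums generate the symmetric polynomials, which proves the first assertion. The second follows with Proposition~\ref{prop:currents}.
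\end{proof}

\section{Equivalence of the presentations}

\subsection{Degree-zero reflections}
The presentation of $\g'$ by Serre relations is due to Yamane \cite{Yamane99}. We give a proof because its form is needed for $\fsl(2|2)$.

A \emph{Serre system} is a family $e_i,f_i,h_i$ satisfying the Chevalley relations and (S1)--(S4). Let $\fb$ be a $Q$-graded Lie superalgebra generated by a Serre system, and suppose that it maps onto $\g'$, matching the generators. Its weights lie in $\pm Q_+$. By (F1), the map $\fb\to\g'$ is injective on every weight space whose support is a proper subset of $I$. In particular, $E_{ab}\in\fb$ is defined for $0<|a-b|<N$. The rule $E'_{ab}=E_{\sigma_ia,\sigma_ib}$ then defines the \emph{reflected family} $e'_j,f'_j,h'_j$, which again generates $\fb$. When we pass to it, we regrade $\fb$ by $\sigma_i$.

\begin{lemma}\label{lem:serre}
\begin{enumerate}[(a)]
\item The reflected family is a Serre system of parity $\sigma_ip$, except that \textup{(S3)} at the vertex $i+2$ may fail when $(m,n)=(2,2)$ and $i$ is odd.
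\item If all iterated reflections are Serre systems, then $\fb=\g'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A relation holds if its vertices, together with $i$, do not exhaust $I$. The $h'_j$ are combinations of the $h_k$ and act by weights. For distinct $j,k\neq i$, the weight of $[e'_j,f'_k]$ has coefficients of both signs. This proves the Chevalley relations, and it proves all relations when $N\geq5$.

If $i$ is even, then $\ad e_i$ and $\ad f_i$ are locally nilpotent. The associated Weyl automorphism sends $e_j,f_j$ to nonzero multiples of $e'_j,f'_j$, and $\sigma_ip=p$. If $i$ is odd and $N=4$, only (S3) at $i+2$ remains. It is present only if $i+2$ is odd, which forces $(m,n)=(2,2)$.

Let $N=3$, with $i,j$ odd and $k$ even. After reflection, $j$ is even and $k$ is odd. It remains to check $(\ad e'_j)^2e'_k=0$ and (S4), and likewise for $f$. The first has weight $3\alpha_i+2\alpha_j+\alpha_k$ in the old grading. Since $(\ad e_i)^2=(\ad e_j)^2=0$, this weight space is spanned by $\ad e_i(\ad e_j\ad e_i)^2e_k$, which vanishes by the old relation (S4). The second has weight $\delta+\alpha_k=\sigma_k(\alpha_i+\alpha_j)$. By the Weyl automorphism at $k$, this weight space is a line, so it injects into $\g'$.

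(b) Let $w$ be a product of the $\sigma_j$. By hypothesis $\fb$ is generated by a Serre system with weights $\pm w\alpha_j$. Hence all weights of $\fb$ lie in $\pm wQ_+$, the real root spaces are lines, and no proper multiple of a real root is a weight.

Let $\beta\in Q_+$ be a nonzero weight which is not a real root. No element of its orbit is a multiple of a simple root, so no $\sigma_j$ changes its sign, and the orbit stays in $Q_+$. An element $\sum k_j\alpha_j$ of the orbit with least coefficient sum satisfies $2k_j\leq k_{j-1}+k_{j+1}$ for all $j$. Hence $\beta\in\Z\delta$, and the same holds for negative weights. The unique homogeneous lifts of the $E_\alpha$ therefore satisfy the Steinberg relations. By (F2) they define a surjective section $\g'\to\fb$.
\end{proof}

\subsection{The general case}
\begin{lemma}\label{lem:height}
In the setting of Section~\ref{subsec:good}, let $\Phi$ be the set of all real roots and let $N\geq4$. If the roots of height at most two are good, then all roots are good.
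\end{lemma}

\begin{proof}
A root which is the sum of good roots $\gamma,\beta$ is good provided that
\begin{equation}
[X^1_\gamma,E_\beta]=[E_\gamma,X^1_\beta].\label{eq:criterion}
\end{equation}
We use induction on the height and treat positive roots; negative roots are symmetric. If $\alpha_{ad}$ has height at least three, there are pairwise incongruent $a<b<c<d$. By Lemma~\ref{lem:good}(a), $E_{cd}$ supercommutes with $E_{ab}$ and $X^1_{ab}$, and
\[
[X^1_{ab},E_{bd}]=[[X^1_{ab},E_{bc}],E_{cd}]=[[E_{ab},X^1_{bc}],E_{cd}]=[E_{ab},X^1_{bd}].\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:equivalence}
Let $m+n\geq3$ and $(m,n)\neq(2,2)$. For every parity sequence, the maps
\[
\Ym(p)\longrightarrow Y^D(p)\longrightarrow Y(p)
\]
are isomorphisms of $R$-superalgebras. Hence Theorems~\ref{thm:reflections}, \ref{thm:coproduct}, \ref{thm:comparison}, and \ref{thm:pbw} hold for the full and minimal presentations.
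\end{theorem}

\begin{proof}
Both maps are surjective, and $Y$ is free. By Lemma~\ref{lem:serre}, $\g'$ maps to $\Ym$. In $\overline{\Ym}$ take $\mathfrak a=\bigoplus_i\C h_i$ and $\partial_{h_i}=\ad h_{i,1}$. It suffices to verify \eqref{eq:independent} and to show that all real roots are good. Lemma~\ref{lem:good} then gives a surjection $U(\ft)\to\overline{\Ym}$ whose composite with $\overline{\Ym}\to\overline Y$ is the isomorphism of Proposition~\ref{prop:classical}, and Nakayama's lemma applies.

Suppose that a nontrivial combination of two roots of different types vanishes on $\mathfrak a$. As a function on diagonal matrices, it is then a nonzero multiple of the supertrace. It vanishes on the identity matrix and involves at most four diagonal entries. This forces $m=n=2$, so \eqref{eq:independent} holds.

The roots of height at most two are good by \eqref{eq:hx} and \eqref{eq:xx}. For $N\geq4$, Lemma~\ref{lem:height} finishes the proof. Let $N=3$, and consider positive roots; negative roots are symmetric. An even root vector lies in the Lie algebra generated by the two positive root vectors of the same type and of height at most two, as in $\widehat{\fsl}_2$. It is therefore good.

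An odd root of height greater than two has the form $\gamma+\beta$, where $\gamma$ is even of height at most two and $\beta$ is good by induction. Put $e=E_\gamma$ and $e^1=X^1_\gamma$, and let $f=E_{-\gamma}$ and $h=[e,f]\in\mathfrak a$. We claim that
\begin{equation}
[e,e^1]=0,\qquad\ad[e^1,f]=\partial_h.\label{eq:sl2}
\end{equation}
In height one these follow from \eqref{eq:xx} and \eqref{eq:pm}. Let $\gamma=\alpha_j+\alpha_{j+1}$. By Lemma~\ref{lem:good}(a), $e^1$ commutes with $e_j$ and $e_{j+1}$, which gives the first identity. For the second, expand $[e^1,[f_j,f_{j+1}]]$ by the Jacobi identity and the same lemma. The result is the expansion of $[e,[f_j,f_{j+1}]]$ with $h_j,h_{j+1}$ replaced by $h_{j,1},h_{j+1,1}$.

Put $Z=[e^1,E_\beta]-[e,X^1_\beta]$. Since $\beta-\gamma$ is not a root, $f$ commutes with $E_\beta$ and $X^1_\beta$. By \eqref{eq:sl2},
\[
[f,Z]=-\partial_hE_\beta+[h,X^1_\beta]=0.
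\]
Apply the two derivations dual to $\gamma,\beta$ to $[e,[e,E_\beta]]=0$. Using \eqref{eq:sl2}, we obtain $2[e,[e^1,E_\beta]]=0$ and $[e,[e,X^1_\beta]]=0$. Hence $[e,Z]=0$, and so $[h,Z]=0$. But $(\gamma+\beta)(h)=\pm1$. Therefore $Z=0$, which is \eqref{eq:criterion}.
\end{proof}

\subsection{The exceptional case \texorpdfstring{$\fsl(2|2)$}{sl(2|2)}}
\begin{theorem}\label{thm:two-two}
Let $m=n=2$, and let $p$ be any parity sequence.
\begin{enumerate}[(a)]
\item The maps $\Ym\to Y^D\to Y$ become isomorphisms after inverting $\kappa$.
\item Neither map is injective after setting $\kappa=0$. The $\C[\hbar]$-algebra $Y/\kappa Y$ is not finitely presented.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(a)}]
Put $B=\Ym[\kappa^{-1}]$. We first construct a local system in $B$. Define the higher root currents recursively by \eqref{eq:shift}, and put $h_{i,r}=[x^+_{i,r},x^-_{i,0}]$. The result does not depend on the vertex used in \eqref{eq:shift}, because the $\HH i$ commute. By Lemma~\ref{lem:rank-two}, relations \eqref{eq:hh}--\eqref{eq:xx}, and hence \eqref{eq:log}, hold for equal or adjacent vertices.

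Fix $i$. Since $\sg_1\sg_2\sg_3\sg_4=1$, there is a sign $\eta$ with $b_{i+2,j}=\eta b_{ij}$ for both $j=i\pm1$. By \eqref{eq:log}, the elements
\[
L_{i,1}+\eta L_{i+2,1},\qquad L_{i,2}-\eta L_{i+2,2}
\]
act on $x^+_{j,s}$ by $2b_{ij}\tau$ and $-4\kappa\theta_{ij}b_{ij}\tau$, and on $x^-_{j,s}$ by the opposite operators. Suitable combinations thus shift the vertices $i-1$ and $i+1$ separately. It follows that the currents at opposite vertices supercommute, so \eqref{eq:log} holds for all pairs. Up to weight derivations, $\ad L_{i,1}$ and $\ad\sum_iL_{i,2}$ act on the root currents by the formulas that \eqref{eq:partial} prescribes for
\[
\sg_i\partial_i-\sg_{i+1}\partial_{i+1}\qquad\text{and}\qquad2\kappa\sum_j\sg_j\partial_j.
\]
These combinations span all $\partial_j$. Hence \eqref{eq:partial} defines derivations of $B$, and $B$ has a local system which is also a Serre system.

We claim that the reflection \eqref{eq:reflected} preserves both properties. The complex Lie superalgebra $\fb\subset B$ generated by the system maps onto $\g'\subset Y[\kappa^{-1}]$, so Lemma~\ref{lem:serre}(a) applies. Relation \eqref{eq:main} in height three follows from height two by bracketing with a simple root vector killed by $\partial_j$. For $|b-c|\leq2$, the proof of Lemma~\ref{lem:reflect} uses \eqref{eq:main} only in height at most three, and uses only brackets supported on at most three vertices. The reflected system is therefore local. Only (S3) at $i+2$, for odd $i$, remains to be checked.

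Take $i=0$, so that the vertices $0$ and $2$ are odd, and drop the primes from the reflected system. Put
\[
E_{14}=[e_1,E_{24}]=[E_{13},e_3],\qquad P=[e_2,E_{14}].
\]
We must show that $P=0$. The height-two relations and $\sg_3=-\sg_2$ give
\begin{align*}
(\partial_2+\partial_3)E_{14}
&=2\kappa E_{14}+\tfrac\hbar2\sg_2\bigl(\{e_1,E_{24}\}-\{E_{13},e_3\}\bigr)\\
&=2\kappa E_{14}\pm\tfrac\hbar2[e_2,\{e_1,e_3\}].
\end{align*}
Since $(\partial_2+\partial_3)e_2=0$ and $(\ad e_2)^2=0$, we obtain
\begin{equation}
(\partial_2+\partial_3)P=2\kappa P.\label{eq:P1}
\end{equation}

Next, $[e_0,P]$ has weight $\delta+\alpha_2$ in both the old and the new grading. In terms of the old Serre system, this weight space of $\fb$ is spanned by the action on $e_0$ of ordered monomials in the $E_{ab}$ with $1\leq a<b\leq4$. Place $E_{23}$, which kills $e_0$, at the right. Then only $E_{13}E_{24}$ contributes, so the weight space is a line and injects into $\g'$. Thus $[e_0,P]=0$ in the new system.

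By Proposition~\ref{prop:currents}, $x^-_{0,0}$ and $x^-_{0,1}$ also supercommute with $P$. Hence $[\HH0,P]=0$. By \eqref{eq:shift}, this says
\begin{equation}
(\partial_0+\partial_1)P=2\kappa P.\label{eq:P2}
\end{equation}
Adding \eqref{eq:P1} and \eqref{eq:P2} gives $4\kappa P=0$, so $P=0$. For the negative generators the same computation gives both equations with $-2\kappa$ in place of $2\kappa$. This proves the claim, and $\fb=\g'$ by Lemma~\ref{lem:serre}(b).

Finally, define $Y^{\mathrm{loc}}$ as in Definition~\ref{def:Y}, but impose \eqref{eq:main} only in height at most two. By Lemmas~\ref{lem:height} and \ref{lem:good}, $\overline{Y^{\mathrm{loc}}}$ is a quotient of $U(\ft)$. As in Theorem~\ref{thm:equivalence}, Nakayama's lemma gives $Y^{\mathrm{loc}}=Y$. We therefore have a surjection $Y[\kappa^{-1}]\to B$. Its composite with the surjections $B\to Y^D[\kappa^{-1}]\to Y[\kappa^{-1}]$ is the identity, which proves (a).
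\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Isomorphisms and finite presentations survive specialization, so it suffices to work modulo $\fm$. We use one of the additional central extensions of $\fsl(2|2)\otimes A$; compare \cite{CS}. Let $\det(x,y)$ be the symmetric bilinear form obtained by polarizing the determinant of the block with even rows and odd columns. It is invariant under the even part of $\fsl(2|2)$, which is the only cocycle condition to be checked. With $A=\C[z^{\pm1},u]$, the cocycle $(xf,yg)\mapsto\det(x,y)\,\zeta fg$ defines a perfect central extension
\[
\mathfrak e=\ft\oplus\zeta A.
\]
It is graded by $Q$ and by degree, and the elements $\zeta z^k$ have distinct weights.

Lift the currents to $\mathfrak e$ along the summand $\ft$. Since $\mathfrak e$ is perfect, the lifts of degree at most one generate it. Modulo $\fm$, every defining relation of $\Ym$ or $Y^D$ is a homogeneous Lie polynomial, and its value on these lifts lies in $\zeta A$. Let $V^{\min}$ and $V^D$ be the spans of these values. We obtain surjections
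\[
\overline{\Ym}\to U(\mathfrak e/V^{\min}),\qquad\overline{Y^D}\to U(\mathfrak e/V^D),
\]
compatible with the maps to $\overline Y=U(\ft)$. The relations of $Y^D$ occupy finitely many weights. Hence $V^D\neq\zeta A$, and $\overline{Y^D}\to\overline Y$ is not injective.

The space $V^{\min}$ is finite dimensional. Choose opposite odd vertices $i,i+2$, and signs $\eta,\eta'$ for which $x^\eta_{i,0}$ and $x^{\eta'}_{i+2,0}$ lie in the chosen block. They occupy different rows and columns. Thus $[x^\eta_{i,r},x^{\eta'}_{i+2,0}]$ lifts to a nonzero multiple of $\zeta z^ku^r$ for some $k$. For large $r$ this bracket is nonzero in $\overline{\Ym}$, whereas it vanishes in $Y^D$.

Finally, $H_2(\ft)=\operatorname{Tor}_2^{U(\ft)}(\C,\C)$ maps onto $\zeta A$, because $\mathfrak e$ is perfect. It is infinite dimensional, so $U(\ft)$ is not finitely presented.
\end{proof}

Since $Y$ is free over $R$, Theorems~\ref{thm:equivalence} and \ref{thm:two-two} give a uniform description. For every $m+n\geq3$, the algebra $Y$ is the quotient of either current presentation by its $\kappa$-power torsion, and this torsion is nonzero exactly when $(m,n)=(2,2)$.

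\end{document}
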